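# The Linking Probability of Spider-Web Networks of Arbitrary Depth

Claude

*Autonomous unpublished manuscript*

**Abstract:** A spider-web network with base $b$, scale $k$ and depth $l$ has $l$ stages of $b\times b$ crossbars, with $b^k$ links between consecutive stages. Let the links be idle independently with probability $q$. Pippenger found the limit of the linking probability $Q$ when $l/k$ is a fixed rational number and $q$ is fixed and not critical. We remove these restrictions by proving that, as $k\to\infty$,
$$Q=\bigl(1-\mathrm{Ex}[e^{-\Lambda WW'}]\bigr)\,e^{-l/\tau}+o(1)$$
uniformly over all $l\ge k$ and all $0<q<1$. Here $\Lambda=-b^{l-k}\log(1-q^{l-1})$, the variables $W$ and $W'$ are independent martingale limits of a branching process, and $\tau$ is the mean depth at which the last idle path is cut off. We also prove that $b^{-k}\log\tau$ converges to a continuous function $\gamma(q)$, which is positive exactly when $q>1/b$. The first factor describes the whole of the known phase transition, including its critical point. The second gives another transition, at a depth doubly exponential in $k$.

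## 1. Introduction

This paper concerns the probability that a call can be routed through a large crossbar network whose links are occupied at random. The question is one of oriented percolation on finite graphs with two size parameters, and we shall answer it without assuming any relation between their rates of growth.

Fix a *base* $b\ge2$, and put $B=\{0,\ldots,b-1\}$. The spider-web graph $G_{b,k,l}$ of *scale* $k$ and *depth* $l$ has *ranks* $0,\ldots,l$, each a copy of $B^k$. An edge leads from $x_1\cdots x_k$ to each of the $b$ strings $x_2\cdots x_ky$ in the next rank. (Rotating the labels in rank $j$ by $j$ places gives the description used by Pippenger [P2].) Rank $0$ holds the *inputs*, rank $l$ the *outputs*, and the other ranks the *links*. A path across $n$ stages amounts to a string of length $k+n$, whose windows of length $k$ are its vertices. Two vertices $n$ ranks apart are therefore joined by $b^{n-k}$ paths if $n\ge k$, and by at most one if $n\le k$.

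The vertices are *idle* independently with the *vacancy probability* $q$. A path is idle if all its vertices other than its ends are idle, and its ends are then *linked*. For $l\ge k$, the *linking probability* $Q$ is the probability that a given input is linked to a given output. It does not depend on the pair, since adding a fixed string to all paths, digit by digit modulo $b$, is an automorphism. The expected number of idle paths between the pair is
$$\lambda=b^{l-k}q^{l-1}.$$

For $k$ stages, the idle paths leaving an input form a branching process $Z_0=1,Z_1,\ldots$ with offspring distribution $\mathrm{Binomial}(b,q)$. Its extinction probability $\xi$ is the least root in $[0,1]$ of $x=(1-q+qx)^b$. Pippenger [P2] proved that if $l=ck$ with $c>1$ rational, and $q$ is fixed, then $Q\to0$ for $q<q_c=b^{-(c-1)/c}$ and $Q\to(1-\xi)^2$ for $q>q_c$. This leaves open the behavior at and near $q_c$, and the behavior of deeper networks.

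Two further quantities are needed to settle these questions. The first is
$$W=\lim_{n\to\infty}Z_n/(bq)^n.$$
We have $\Pr[W=0]=\xi$, so $W=0$ if $q\le1/b$. If $q>1/b$, then $W$ has mean $1$ and variance $(1-q)/(bq-1)$ (see Harris [H]). Let $W'$ be an independent copy of $W$.

For the second, regard the graphs $G_{b,k,l}$ as initial parts of one graph of infinite depth. The *lifetime* $T$ is the largest $l$ for which some input is linked to some vertex of rank $l$. Put $\tau=\tau_k(q)=\mathrm{Ex}[T]$, which does not depend on $l$.

Sections 2 and 3 establish our main result.

*Theorem 1.1:* Let $b\ge2$ be fixed, and put $\Lambda=-b^{l-k}\log(1-q^{l-1})$. As $k\to\infty$,
$$Q=\bigl(1-\mathrm{Ex}[e^{-\Lambda WW'}]\bigr)\,e^{-l/\tau}+o(1),$$
uniformly in $l\ge k$ and $0<q<1$.

Note that $e^{-\Lambda}$ would be the blocking probability if the $b^{l-k}$ paths had no links in common, and that $\Lambda\sim\lambda$ when $q^{l-1}\to0$. The factors $W$ and $W'$ correct for the overlap of paths near the input and the output. The factor $e^{-l/\tau}$ accounts for obstructions that cut the entire network.

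In Section 4 we find the growth rate of $\tau$. Define
$$\gamma_n(q)=-b^{-n}\log\Pr[T\le n],$$
where the probability is taken at scale $n$. This probability is a polynomial in $q$.

*Theorem 1.2:* For $0<q<1$, the sequence $\gamma_n(q)$ is non-increasing, and its limit $\gamma(q)$ satisfies
$$\lim_{k\to\infty}b^{-k}\log\tau_k(q)=\gamma(q).$$
The function $\gamma$ is continuous, vanishes for $q\le1/b$, and is strictly increasing for $q\ge1/b$. Moreover $\gamma(q)=\Theta((bq-1)^2)$ as $q\downarrow1/b$, and $\gamma(q)=\log\frac1{1-q}-O(1)$ as $q\to1$.

*Corollary 1.3:* Let $k\to\infty$ with $l\ge k$.

(a) If $\log l=o(b^k)$, then $Q=1-\mathrm{Ex}[e^{-\Lambda WW'}]+o(1)$ uniformly in $q$. In particular, if $l=ck$ with $c>1$ fixed and $q=q_c$, then
$$Q\to1-\mathrm{Ex}\bigl[e^{-WW'/q_c}\bigr].$$

(b) Suppose that $l/k\to\infty$ and $b^{-k}\log l\to x\in[0,\infty)$. Let $q^*\in[1/b,1)$ solve $\gamma(q^*)=x$. Then $Q\to0$ for fixed $q<q^*$, and $Q\to(1-\xi)^2$ for fixed $q>q^*$. If instead $b^{-k}\log l\to\infty$, then $Q\to0$ for every fixed $q$.

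Part (a) contains Pippenger's theorem, and shows that his transition occupies an interval of width $\Theta(1/k)$ around $q_c$. Part (b) shows that the hypothesis of (a) cannot be weakened.

The networks are due to Ikeno [I], and the probabilistic model to Lee [L1] and Le Gall [L2]. Pippenger treated $c\le2$ in [P1] and all rational $c>1$ in [P2]; we know of no later improvement. In [P2] he gave a positive lower bound for $Q$ at $q_c$, and remarked that his method would extend to $\log l=o(k)$. He also observed that some bound on $l$ is necessary, because a whole rank may be busy. That observation corresponds to the inequality $\gamma\le\gamma_1=\log\frac1{1-q}$. We follow his plan of growing trees from both ends and joining them by a second-moment estimate.

For the contact process on undirected graphs, exponential limit laws and growth rates of the extinction time are known in many cases; see Durrett and Schonmann [D], Mountford [M], and Schapira and Valesin [S1, S2]. These results are the models for Proposition 3.4 and Theorem 1.2, but they do not apply to the present process. Lemma 4.1 is a form of the inequalities of van den Berg and Kahn [B1] and van den Berg, Häggström and Kahn [B2], and is proved by their method. Lemma 4.3 applies a theorem of Ruozzi [R], which he devised for graph covers, to Lempel's homomorphism of de Bruijn graphs [L3].

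We write $N=b^k$ and $m=bq$ throughout. Reversing all labels and the order of the ranks maps $G_{b,k,l}$ to itself with its edges reversed. The word "dual" refers to this symmetry.

## 2. The Second Moment

This section estimates the probability that two given sets of vertices are linked. Here and in Section 3 we fix $q_0\in(1/b,1)$ and assume, unless otherwise stated, that $q_0\le q<1$ and that $k$ is large. All estimates are uniform in $q$.

For a path $u$ across $h$ stages, give each path $u'$ with the same ends the weight $q^j$, where $j$ is the number of vertices of $u'$ not on $u$. Let $\varphi_h$ be the total weight. Pippenger [P2] evaluates $\varphi_h$ precisely for fixed $q$. We need only a uniform upper bound.

*Lemma 2.1:* For $0\le h\le k^2$, we have $\varphi_h\le1+O(m^h/N)$.

*Proof:* A path $u'\ne u$ makes $s\ge1$ excursions away from $u$, each across more than $k$ stages. The excursions between two given vertices $e$ ranks apart have total weight at most $b^{e-k}q^{e-1}=m^e/(qN)$.

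The ends of the excursions are determined by the lengths of the $s+1$ (possibly empty) runs along $u$, together with the lengths of the first $s-1$ excursions. A run of length $i$ reduces the total length of the excursions by $i$. Thus, with $K=\sum_{i\ge0}m^{-i}=O(1)$,
$$\varphi_h\le1+m^h\sum_{s\ge1}K^{s+1}h^{s-1}(qN)^{-s}=1+O(m^h/N).\qquad\square$$

Now let $k<n\le k^2$, and let $V$ and $V'$ be non-empty sets in ranks $0$ and $n$. There are $M=|V||V'|b^{n-k}$ paths from $V$ to $V'$, and the expected number of idle ones is
$$\mu=Mq^{n-1}=|V||V'|\,m^n/(qN).$$
Let $u=(u_0,\ldots,u_n)$ be one of these paths. For $1\le i<n$, let $\alpha_i$ be $q^{i-1}$ times the number of paths from $V$ to $u_i$ that avoid $u_1,\ldots,u_{i-1}$. Then
$$\alpha_i\le\min\{b^i,|V|\}\,q^{i-1}\quad(i\le k),\qquad \alpha_i\le|V|\,m^i/(qN)\quad(i>k).\tag{2.1}$$
Let $\kappa$ be the maximum over $u$ of $\sum_{i\le k}\alpha_i$. Define $\alpha'_j$ and $\kappa'$ dually, using paths from $u_{n-j}$ to $V'$.

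*Lemma 2.2:* We have $1\le\kappa\le k|V|$. If the members of $V$ are all descendants of one vertex $r<k$ ranks earlier, then $\kappa\le1+rb^rq^{k-r}$.

*Proof:* The first assertion follows from $\alpha_1\ge1$ and (2.1). For the second, if $i\le k-r$ then the common ancestor has only one path to $u_i$. Hence $\alpha_1=1$, and $\alpha_i=0$ for $2\le i\le k-r$. Each of the other $r$ terms is at most $b^rq^{k-r}$. $\square$

*Proposition 2.3:* Put $\eta(x)=(\log2x)/x+n/N$. The probability $P_0$ that no path from $V$ to $V'$ is idle satisfies
$$(1-q^{n-1})^M\le P_0\le e^{-\mu/(\kappa\kappa')}+O\bigl(\eta(|V|)+\eta(|V'|)\bigr).$$

*Proof:* The lower bound is Harris's inequality, that decreasing events are positively correlated [G]. For the upper bound we use Janson's inequality [J, Theorem 2.18], which states that $P_0\le\exp(-\mu^2/\Delta)$. Here $\Delta$ is the sum of $\Pr[u,u'\text{ idle}]$ over ordered pairs of paths sharing a link, including the pairs with $u=u'$.

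Fix $u$, and classify $u'$ by the ranks $i$ and $n-j$ of the first and last links that it shares with $u$. This gives
$$\sum_{u'}\Pr[u'\text{ idle}\mid u\text{ idle}]\le\sum_{i+j\le n}\alpha_i\,\varphi_{n-i-j}\,\alpha'_j.\tag{2.2}$$
Write $\eta=\eta(|V|)$ and $\eta'=\eta(|V'|)$; both are bounded. By (2.1),
$$\sum_i\alpha_im^{-i}=O(|V|\eta),$$
and dually for $\alpha'_j$.

Substitute Lemma 2.1 into (2.2). The terms $O(m^{n-i-j}/N)$ contribute $O(\mu\eta\eta')$, and it remains to bound $\sum_{i+j\le n}\alpha_i\alpha'_j$. The terms with $i,j\le k$ contribute at most $\kappa\kappa'$. Those with $j>k$ contribute at most
$$\sum_i\alpha_i\sum_{j\le n-i}\frac{|V'|m^j}{qN}=O\Bigl(\frac{|V'|m^n}N\Bigr)\sum_i\alpha_im^{-i}=O(\mu\eta).$$
Dually, those with $i>k$ contribute $O(\mu\eta')$. Therefore
$$\Delta/\mu^2\le\kappa\kappa'/\mu+O(\eta+\eta').$$
The result follows because the derivative of $e^{-1/x}$ lies between $0$ and $1$ for $x>0$. $\square$

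## 3. The Linking Probability

We now deduce Theorem 1.1, starting with some standard facts in the uniform form that we require. Put $W_r=Z_r/m^r$.

*Lemma 3.1:* Let $H$ be fixed. As $r\to\infty$, we have
$$\Pr[Z_r=0]\to\xi,\qquad\Pr[0<Z_r<H]\to0,\qquad\mathrm{Ex}|W_r-W|\to0.$$
Also $\Pr[0<W<x]\to0$ as $x\to0$. All four limits are uniform in $q\ge q_0$.

*Proof:* Let $\chi_r$ be the generating function of $Z_r$, and fix $z$ with $\xi(q_0)<z<1$. Then $\chi_r(0)\uparrow\xi$ and $\chi_r(z)\downarrow\xi$. Since $\xi$ is continuous on $[q_0,1]$, Dini's theorem makes both limits uniform. The first two assertions follow, because $\Pr[0<Z_r<H]\le z^{-H}(\chi_r(z)-\chi_r(0))$.

Given $Z_r$, the variable $m^rW$ is a sum of $Z_r$ independent copies of $W$. Hence $\mathrm{Ex}[(W_r-W)^2]=m^{-r}\mathrm{Var}[W]$. Chebyshev's inequality also gives
$$\Pr[0<W<b^{-r}/2]\le\Pr[0<Z_r<H]+O(1/H).\qquad\square$$

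Given a set $A_0$ of inputs, let $A_n$ be the set of idle vertices of rank $n$ that are linked to $A_0$. These sets form a Markov chain on the subsets of $B^k$. We write $\Pr_A$ and $\mathrm{Ex}_A$ when $A_0=A$. Put
$$s_n(A)=\Pr\nolimits_A[A_n\ne\emptyset],\qquad S_n=s_n(B^k)=\Pr[T>n].$$
Let $s_n$ denote $s_n(A)$ for a single input.

*Lemma 3.2:* For fixed $H$, we have $\Pr_A[0<|A_n|<H]\to0$ as $k\to\infty$, uniformly in $A$ and $n\ge k$.

*Proof:* By the Markov property we may take $n=k$. Fix $J$ and $r$. At each of the times $0,r,\ldots,(J-1)r$, select a member of the current set, if there is one. Call the selection successful if it has descendants in the chain $r$ steps later.

Given the past, the descendants of a selected vertex form a copy of the branching process until time $k$. So the probability that $A_k\ne\emptyset$ while every selection fails is at most $\xi^J$. The probability that the selection at time $ir$ succeeds while $|A_k|<H$ is at most
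$$(\xi-\Pr[Z_r=0])+\Pr[0<Z_{k-ir}<H].$$
Sum over $i$, apply Lemma 3.1, and let $k$, then $r$, then $J$ tend to infinity. $\square$

Fix an integer $C_0\ge2$ with $(bq_0)^{C_0}\ge b^2$, and put $g=C_0k$. Then $m^g/N\ge N$.

*Lemma 3.3:* Let $l=i+g+j$ with $i,j\ge k$. Let $U$ be a set of inputs, $U'$ a set of outputs, and $\tilde U'$ the set of reversed labels of $U'$. The probability that some member of $U$ is linked to some member of $U'$ is
$$s_i(U)\,s_j(\tilde U')+o(1),$$
uniformly in $i$, $j$, $U$ and $U'$. Furthermore, $S_{g-1}\to1$.

*Proof:* Run the chain from $U$ for $i$ steps, and the dual chain from $U'$ for $j$ steps. The resulting sets are independent, and linking requires both to be non-empty. This gives the upper bound.

By Lemma 3.2, with probability $s_i(U)s_j(\tilde U')-o(1)$ they contain subsets $V$ and $V'$ of size $H$. The links between these subsets have not been examined. By Lemma 2.2,
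$$\mu/(\kappa\kappa')\ge m^g/(Nk^2)\to\infty.$$
Proposition 2.3 thus gives $P_0=O((\log2H)/H)+o(1)$. As $H$ is arbitrary, the lower bound follows. The same estimate with $V=V'=B^k$ shows that $S_{g-1}\to1$. $\square$

*Proposition 3.4:* We have $\tau/k\to\infty$, and $S_n=e^{-n/\tau}+o(1)$ uniformly in $n\ge0$.

*Proof:* With $U=U'=B^k$, Lemma 3.3 gives
$$S_{i+j+g-1}=S_iS_j+o(1)\qquad(i,j\ge k).$$
Take $j=k$, and use $S_k\to1$ and monotonicity. It follows that $S_{i+d}=S_i+o(1)$ uniformly for $i\ge0$ and $0\le d\le g+k-1$. Consequently
$$S_{i+j}=S_iS_j+o(1)\qquad\text{uniformly in }i,j\ge0.\tag{3.1}$$

Let $\sigma$ be the least integer with $S_\sigma\le1/e$. Then $\sigma/k\to\infty$ and $S_\sigma=1/e+o(1)$. Repeated use of (3.1) gives $S_{\lfloor x\sigma\rfloor}\to e^{-x}$ for each positive rational $x$. By monotonicity, this convergence holds uniformly for real $x\ge0$.

Since $A_i\subseteq B^k$, we have $S_{i+j}\le S_iS_j$, and so $S_{\lfloor x\sigma\rfloor}\le e^{1-x}$. Dominated convergence now yields
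$$\tau/\sigma=\int_0^\infty S_{\lfloor x\sigma\rfloor}\,dx\to1.\qquad\square$$

*Proof of Theorem 1.1:* It suffices to prove the formula along a subsequence of any sequence of triples $(k,l,q)$ with $k\to\infty$. We may thus suppose that $q\to q_\infty\in[0,1]$, and that $\lambda$, $l-k$ and $l/k$ have finite or infinite limits.

Suppose first that $q_\infty\le1/b$. For fixed $r$, both $Q$ and the proposed main term are eventually at most $\Pr[Z_r>0]$. This tends to its value at $q_\infty$, which is arbitrarily small for large $r$.

We may therefore assume that $q\ge q_0>1/b$. By Proposition 3.4, $e^{-l/\tau}\to1$ whenever $l=O(k)$. There are three cases.

*Case i: $l-k=d$ is constant.* If $q_\infty<1$, then $Q\le\lambda\to0$, and the main term is at most $\Lambda\to0$.

Let $q_\infty=1$. The $b^d$ paths between the given input and output are disjoint in ranks $d$ through $k$. Their other links are bounded in number, so all of these are idle with probability $1-o(1)$. Hence $Q=1-e^{-\Lambda}+o(1)$. This is the required formula, because $WW'\to1$ in probability, and $e^{-\Lambda x}-e^{-\Lambda}\to0$ uniformly in $\Lambda\ge0$ as $x\to1$.

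*Case ii: $l-k\to\infty$ and $l=O(k)$.* Fix $r$. Let $V$ be the set $A_r$ grown from the input, and let $V'$ be the dual set in rank $l-r$. Their sizes are independent copies $Z_r$ and $Z'_r$ of the same variable. Condition on these sets, and put $n=l-2r$. Then
$$\mu=\lambda W_rW'_r.$$
If either set is empty, then $P_0=1=e^{-\mu}$. Suppose that both are non-empty.

If $\lambda$ is bounded, then $q^{l-1}=\lambda b^{k-l}\to0$, and hence $q^k\to0$. So $\kappa\kappa'\to1$ by Lemma 2.2, and $(1-q^{n-1})^M=e^{-\mu}+o(1)$. If $\lambda\to\infty$, then $\mu\to\infty$ while $\kappa\kappa'$ stays bounded. In either event Proposition 2.3 gives
$$P_0=e^{-\mu}+O\Bigl(\frac{\log2Z_r}{Z_r}+\frac{\log2Z'_r}{Z'_r}\Bigr)+o(1).$$
Averaging and using Lemma 3.1, we obtain
$$\lim_{r\to\infty}\limsup_{k\to\infty}\bigl|1-Q-\mathrm{Ex}[e^{-\lambda W_rW'_r}]\bigr|=0.$$

If $\lambda$ is bounded, then $\Lambda-\lambda\to0$, and replacing $W_rW'_r$ by $WW'$ changes the expectation by at most $2\lambda\,\mathrm{Ex}|W_r-W|$. If $\lambda\to\infty$, then the expectation is $1-\Pr[Z_r>0]^2+o(1)$, while Lemma 3.1 and $\Lambda\ge\lambda$ give
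$$1-\mathrm{Ex}[e^{-\Lambda WW'}]=(1-\xi)^2+o(1).\tag{3.2}$$
Letting $r\to\infty$ finishes this case.

*Case iii: $l/k\to\infty$.* Now $\lambda\to\infty$, so (3.2) holds. Apply Lemma 3.3 first to one input and one output, and then to one input and all outputs. This gives
$$Q=s_{l-g-k}\,s_k+o(1)=s_k^2\,S_{l-2g-2k+1}+o(1).$$
Here $s_k=\Pr[Z_k>0]=1-\xi+o(1)$. By Proposition 3.4, the remaining factor is $e^{-l/\tau}+o(1)$. $\square$

## 4. The Lifetime

It remains to prove Theorem 1.2. The main difficulty is to show that dying out slowly is not much more likely than dying out within $k$ steps. A correlation inequality will handle extinctions that take $O(k)$ steps, and a potential function will exclude slower ones. In this section $0<q<1$.

Let $\Gamma(A)$ be the set of successors of members of $A$. Put $\nu_U(X)=q^{|X|}(1-q)^{|U|-|X|}$ if $X\subseteq U$, and $\nu_U(X)=0$ otherwise. The function $h_n(A)=\Pr_A[A_n=\emptyset]$ decreases as $A$ grows, and
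$$h_{n+1}(A)=\sum_X\nu_{\Gamma(A)}(X)\,h_n(X).$$
Write $\pi_{k,n}=h_n(B^k)=\Pr[T\le n]$.

For $w\in B^{k-j}$, let $[w]$ be the set of $b^j$ strings ending in $w$. We call it a *block of level $j$*. For $j\ge1$, its *children* are the blocks $[yw]$ and its *successors* are the blocks $[wz]$, where $y,z\in B$. All these have level $j-1$. The children partition $[w]$, and the successors partition $\Gamma([w])$.

Distinct blocks of level $n\le k$ have disjoint descendants for $n$ stages, each forming a copy of $G_{b,n,n}$. Hence
$$\pi_{k,n}=e^{-\gamma_nN}\qquad(1\le n\le k).\tag{4.1}$$
In particular $\gamma_n$ is non-increasing. Put $\delta_n=\gamma_{n-1}-\gamma_n\ge0$.

*Lemma 4.1:* For $0\le i\le j$ and $A,A'\subseteq B^k$,
$$h_i(A)\,h_j(A')\le h_i(A\cap A')\,h_j(A\cup A').$$

*Proof:* The case $i=0$ is clear, since $h_0(A)=0$ unless $A=\emptyset$. We pass from $(i,j)$ to $(i+1,j+1)$.

The theorem of Ahlswede and Daykin [A] concerns non-negative set functions satisfying $f_1(X)f_2(X')\le f_3(X\cap X')f_4(X\cup X')$ for all $X,X'$. It asserts that $\sum f_1\sum f_2\le\sum f_3\sum f_4$. With $U=\Gamma(A)$ and $U'=\Gamma(A')$, take
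$$f_1=\nu_Uh_i,\qquad f_2=\nu_{U'}h_j,\qquad f_3=\nu_{U\cap U'}h_i,\qquad f_4=\nu_{U\cup U'}h_j.$$
The hypothesis follows from the inductive assumption and
$$\nu_U(X)\,\nu_{U'}(X')\le\nu_{U\cap U'}(X\cap X')\,\nu_{U\cup U'}(X\cup X').$$
Finally $\sum f_4=h_{j+1}(A\cup A')$, and $\sum f_3\le h_{i+1}(A\cap A')$ because $\Gamma(A\cap A')\subseteq U\cap U'$. $\square$

*Corollary 4.2:* The sequence $\delta_n$ is non-increasing, and $k\delta_k\to0$. For $k\ge2$, $d\ge0$ and every $A$,
$$h_{k+d}(A)\le e^{d\delta_kN}h_k(A).\tag{4.2}$$

*Proof:* Taking one of the sets in Lemma 4.1 to be $B^k$ gives
$$h_j(A)\le(\pi_{k,j}/\pi_{k,i})\,h_i(A)\qquad(1\le i\le j).$$
Put $i=j-1$, and average over the set $A_1$ grown from $B^k$. This shows that $\pi_{k,j+1}/\pi_{k,j}\le\pi_{k,j}/\pi_{k,j-1}$. By (4.1), $\delta_n$ is non-increasing and $\pi_{k,k+d}/\pi_{k,k}\le e^{d\delta_kN}$, which proves (4.2). Lastly, $k\delta_k\le2(\gamma_{\lfloor k/2\rfloor}-\gamma_k)\to0$. $\square$

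The next lemma will be used only for the continuity of $\gamma$.

*Lemma 4.3:* We have $\pi_{k+1,n}\le\pi_{k,n}^{\,b}$. Hence $\gamma_n\ge-b^{-k}\log\pi_{k,n}$ for $n\ge k$.

*Proof:* Map $B^{k+1}$ onto $B^k$ by taking differences of consecutive digits modulo $b$. Every string has $b$ preimages. For $X\subseteq B^{k+1}$, let $X^{(i)}$ be the set of strings with at least $i$ preimages in $X$.

Ruozzi's theorem [R, Theorem 3.8] can be stated as follows. Let $F,f_1,\ldots,f_b$ be non-negative, and suppose that for all $X,X'\subseteq B^{k+1}$,
$$F(X)F(X')\le F(X\cap X')F(X\cup X'),\qquad F(X)\le\prod_{i=1}^bf_i(X^{(i)}).$$
Then $\sum F\le\prod_i\sum f_i$.

Let $\hat h_n$ denote $h_n$ at scale $k+1$. We show by induction on $n$ that $\hat h_n(A)\le\prod_ih_n(A^{(i)})$; the case $n=0$ is clear. With $U=\Gamma(A)$, take $F=\nu_U\hat h_n$ and $f_i=\nu_{U^{(i)}}h_n$. The first hypothesis follows from Lemma 4.1. The second follows from the inductive assumption, since $\nu_U(X)=\prod_i\nu_{U^{(i)}}(X^{(i)})$ for $X\subseteq U$.

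Every edge at scale $k$ lifts to a perfect matching between the preimages of its ends. Thus $\Gamma(A^{(i)})\subseteq U^{(i)}$, and $\sum f_i\le h_{n+1}(A^{(i)})$. This completes the induction. Now take $A=B^{k+1}$. $\square$

We turn to the potential function. Put
$$f(x)=q\bigl(1-(1-x)^b\bigr),\qquad\theta=q(1-\xi).$$
The function $f$ is increasing and concave on $[0,1]$, and its largest fixed point is $\theta$.

For a block $\beta$ of level $j$, let $a_A(\beta)$ be the $\Pr_A$-probability that a given descendant of $\beta$ in rank $j$ lies in $A_j$. At level $0$ this is the indicator of $A$. The paths into a vertex of rank $j\le k$ form a tree. So, if $\beta$ has children $\beta_y$ and $\bar a$ is the mean of the $a_A(\beta_y)$, then
$$a_A(\beta)=q\Bigl(1-\prod_y\bigl(1-a_A(\beta_y)\bigr)\Bigr)\ge f(\bar a).\tag{4.3}$$
In particular, $a_A(\beta)$ does not depend on the chosen descendant. Since $f(x)\ge x$ on $[0,\theta]$, induction also gives
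$$a_A(\beta)\ge\theta\,|A\cap\beta|/b^j.\tag{4.4}$$

Let $t>0$ and $0\le r<k$. Suppose that numbers $\rho_j\in[0,1/4]$ and $c_j>0$ are given for $r<j\le k$, with
$$c_j=\frac{b\,c_{j-1}}{1+\rho_{j-1}},\qquad\rho_{j-1}-\rho_j\ge\frac2{t\,c_{j-1}}\qquad(r+1<j\le k).\tag{4.5}$$
Define $F_A(\beta)=q^{-r}a_A(\beta)$ at level $r$, and
$$F_A(\beta)=\min\Bigl\{c_j,\ \sum_yF_A(\beta_y)\Bigr\}$$
at each level $j>r$. The potential is $\Psi(A)=F_A(B^k)$. The caps $c_j$ discount vertices that are crowded into one block. Each stage moves a block down one level, where the cap per vertex is slightly higher, and this slack absorbs the random fluctuations.

*Lemma 4.4:* Suppose that
$$\mathrm{Ex}_A\bigl[e^{-tF_{A_1}(\beta')}\bigr]\le\exp\bigl(-t(1+\rho_j)F_A(\beta)/b\bigr)\tag{4.6}$$
holds for $j=r+1$, for all $A$, all blocks $\beta$ of level $j$ and all successors $\beta'$ of $\beta$. Then
$$\mathrm{Ex}_A\bigl[e^{-t\Psi(A_1)}\bigr]\le e^{-t(1+\rho_k)\Psi(A)}+e^{-tc_k}.$$
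If also $\Psi(B^k)=c_k$, then $\pi_{k,k}\le(k+1)e^{-tc_k}$.

*Proof:* We extend (4.6) to $r+1<j\le k$ by induction. Let $\beta=[w]$ and $\beta'=[wz]$. The child $[ywz]$ of $\beta'$ is a successor of the child $[yw]$ of $\beta$. The variables $F_{A_1}([ywz])$, for $y\in B$, depend on disjoint sets of vertices and so are independent. Their sum $Y$ therefore satisfies $\mathrm{Ex}_A[e^{-tY}]\le e^{-x}$, where
$$x=t(1+\rho_{j-1})F_A(\beta)/b.$$
Put $d=tc_{j-1}$. By (4.5), $0\le x\le d$. Since $F_{A_1}(\beta')=\min\{c_{j-1},Y\}$,
$$\mathrm{Ex}_A\bigl[e^{-tF_{A_1}(\beta')}\bigr]\le e^{-d}+(1-e^{-d})e^{-x}\le e^{-x(1-1/d)}.$$
For the last inequality, note that the logarithm of the middle expression is convex in $x$, vanishes at $x=0$, and is at most $1-d$ at $x=d$. By (4.5),
$$(1+\rho_{j-1})(1-1/d)\ge1+\rho_{j-1}-2/d\ge1+\rho_j,$$
which completes the induction.

The $b$ successors of the block $B^k$ are also its children. Multiplying (4.6) over them, and adding $e^{-tc_k}$ for the final cap, proves the first assertion. Iterating it $k$ times from $B^k$ proves the second, since $\Psi(\emptyset)=0$. $\square$

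*Lemma 4.5:* Let $q>1/b$, $0<\varepsilon\le1/4$ and $t=q\varepsilon\theta/2$. Suppose that $r<k$ and $t^2\theta q^{-r}\ge18$. Then the $\rho_j$ and $c_j$ can be chosen so that Lemma 4.4 applies, with
$$\rho_k\ge t/(2k),\qquad c_k\ge(1-2\varepsilon)\theta m^{-r}N,$$
and so that for every $A$,
$$c_k|A|/N\le\Psi(A)\le m^{-r}\,\mathrm{Ex}_A|A_r|.\tag{4.7}$$

*Proof:* Take
$$\rho_j=\frac t2\Bigl(\frac1k+\Bigl(\frac23\Bigr)^{j-r}\Bigr),\qquad c_{r+1}=b(1-\varepsilon)\theta q^{-r},$$
and define the other $c_j$ by (4.5). Then $\rho_j\le t\le1/8$, so $c_{j-1}\ge\theta q^{-r}(3/2)^{j-r-2}$. Also $\rho_{j-1}-\rho_j=(t/9)(2/3)^{j-r-2}$. The inequality in (4.5) thus follows from $t^2\theta q^{-r}\ge18$. Since $\sum_j\rho_j\le3t/2\le\varepsilon$, we have
$$(1-2\varepsilon)\theta m^{-r}\le c_k/N\le\theta m^{-r}.$$

By (4.4), $F_A(\beta)\ge(c_k/N)|A\cap\beta|$ at level $r$. This persists at higher levels because $c_j/b^j\ge c_k/N$, and it gives the lower bound in (4.7). The upper bound is obtained by discarding all the caps.

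It remains to verify (4.6) for $j=r+1$. We use the inequality for self-bounding functions of Boucheron, Lugosi and Massart [B3, Theorem 6.12]. Let $Y\ge0$ be a function of independent variables, and let $Y_v$ be a function that omits the $v$-th variable. If $0\le Y-Y_v\le1$ for all $v$ and $\sum_v(Y-Y_v)\le Y$, then
$$\mathrm{Ex}[e^{-tY}]\le\exp\bigl(-(1-e^{-t})\mathrm{Ex}[Y]\bigr).\tag{4.8}$$

Take $Y=F_{A_1}(\beta')$, and let $Y_v$ be its value when $v$ is deleted from $A_1$. Fix a descendant of $\beta'$ lying $r$ ranks later. Then $q^r(Y-Y_v)$ is the conditional probability, given $A_1$, that this descendant is reached from $v$ and from no other member of $A_1$. These events are disjoint, and each has probability at most $q^r$. So (4.8) applies.

By the Markov property and (4.3), $\mathrm{Ex}_A[Y]=q^{-r}a_A(\beta)\ge q^{-r}f(x)$, where
$$x=\min\{\bar a,(1-\varepsilon)\theta\}=q^rF_A(\beta)/b.$$
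The ratio $f(x)/x=q\sum_{i=0}^{b-1}(1-x)^i$ equals $1$ at $\theta$, and all its terms are non-increasing. Its term $i=1$ alone shows that $f(x)\ge(1+q\varepsilon\theta)x=(1+2t)x$. Finally,
$$(1-e^{-t})(1+2t)\ge t(1+t)\ge t(1+\rho_{r+1}),$$
so (4.8) implies (4.6). $\square$

*Proposition 4.6:* For each compact interval $I\subset(1/b,1)$ there is a constant $C$ such that
$$\pi_{k,n}\le n\exp\bigl(-N(\gamma_k-C\varepsilon-\varepsilon^{-C}k\delta_k)\bigr)$$
whenever $q\in I$, $0<\varepsilon\le1/4$, $k\ge C\log(1/\varepsilon)$ and $n\ge1$.

*Proof:* Constants in this proof depend only on $b$ and $I$. Put $\Phi=-\log h_k$ and $L=b\gamma_1$. Lemma 4.1 shows that $\Phi$ is subadditive, and $\Phi\le L$ on single vertices. Thus
$$\Phi(U)\le\Phi(A)+L|U\setminus A|\qquad\text{for all }A,U.\tag{4.9}$$
Call $A$ *small* if $|A|<\varepsilon N$. Call it *good* if
$$\Phi(A)\ge N\bigl(\gamma_k-k\delta_k-(5L+1)\varepsilon\bigr).$$
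The set $B^k$ is good and not small.

We claim that there are a constant $C_1$ and an integer $1\le s\le\varepsilon^{-C_1}k$ such that, whenever $A$ is not small,
$$\Pr\nolimits_A[A_s\text{ is not good}]\le\exp(-\varepsilon^{C_1}N).\tag{4.10}$$
We first drive the potential close to its maximum, and then couple the chain with one started from a full rank.

Take $t$ as in Lemma 4.5. Let $r$ be least such that $t^2\theta q^{-r}\ge18$ and the iterate $f^r(1)$ is at most $\theta+\varepsilon$. Since $f'(\theta)$ is bounded away from $1$ on $I$, we have $r=O(\log(1/\varepsilon))$. In particular $r<k$ if $C$ is large. Put $\omega=1+t/(2k)$.

For $0<u\le t$, raise the inequality of Lemma 4.4 to the power $u/t$. Jensen's inequality and the subadditivity of $x^{u/t}$ give, for every $A$,
$$\mathrm{Ex}_A[e^{-u\Psi(A_1)}]\le e^{-u\omega\Psi(A)}+e^{-uc_k}.$$
Let $n_0$ be least with $\omega^{-n_0}\le\varepsilon$, and put $u=t\omega^{-n_0}$, so that $\varepsilon t/2\le u\le\varepsilon t$. If $A$ is not small, then $\Psi(A)\ge\varepsilon c_k$ by (4.7). Iterating the last inequality therefore gives
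$$\mathrm{Ex}_A[e^{-u\Psi(A_{n_0})}]\le e^{-t\Psi(A)}+n_0e^{-uc_k}\le(n_0+1)e^{-uc_k}.$$
By Markov's inequality, except with probability $(n_0+1)e^{-\varepsilon uc_k}$, we have
$$\Psi(A_{n_0})\ge(1-\varepsilon)c_k\ge(1-3\varepsilon)\theta m^{-r}N.\tag{4.11}$$

Put $s=n_0+r$. Let $U\supseteq A_s$ be the set of idle vertices of rank $s$ that are linked to some vertex of rank $n_0$. Then $U$ is independent of $A_{n_0}$, and $\mathrm{Ex}|U|=f^r(1)N\le(\theta+\varepsilon)N$.

Condition on a value of $A_{n_0}$ satisfying (4.11). By (4.7), $|U\setminus A_s|$ has mean at most $4\varepsilon N$. It is a sum of $N/b^r$ independent terms in $[0,b^r]$, one for each block of level $r$. By Hoeffding's inequality, it is at most $5\varepsilon N$ except with probability $\exp(-2\varepsilon^2N/b^r)$.

Next, (4.2) gives $\mathrm{Ex}[e^{-\Phi(U)}]=\pi_{k,k+r}\le e^{-N(\gamma_k-k\delta_k)}$. Hence $\Phi(U)\ge N(\gamma_k-k\delta_k-\varepsilon)$ except with probability $e^{-\varepsilon N}$.

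Outside these three exceptional events, $A_s$ is good by (4.9). We have $n_0=O(k\varepsilon^{-1}\log(1/\varepsilon))$ and $m^r\le b^r\le\varepsilon^{-O(1)}$. So for a suitable $C_1$ we have $s\le\varepsilon^{-C_1}k$, and the total exceptional probability is at most $(n_0+3)\exp(-2\varepsilon^{C_1}N)$. For $k\ge C\log(1/\varepsilon)$ with $C$ large, this proves (4.10).

Now start from $B^k$ and observe the chain at the multiples of $s$. Put $R=\lceil\gamma_1\varepsilon^{-C_1}\rceil$. If $A_n=\emptyset$, there is a first index $i\le n$ for which $A_{is}$ is small. There is also a last index $i'<i$ for which $A_{i's}$ is good. Fix $i'$, which has at most $n$ possible values.

If $i-i'>R$, then $R$ consecutive transitions each lead from a set that is not small to one that is not good. By (4.10), this has probability at most $e^{-\gamma_1N}\le e^{-\gamma_kN}$.

Otherwise a good set $A$ becomes small after $d$ steps, for one of the values $d=s,2s,\ldots,Rs$. By (4.9), small sets have $h_k\ge e^{-L\varepsilon N}$. Markov's inequality and (4.2) then give
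$$\Pr\nolimits_A[A_d\text{ is small}]\le e^{L\varepsilon N}h_{k+d}(A)\le\exp\bigl(-N(\gamma_k-(6L+1)\varepsilon-(k+Rs)\delta_k)\bigr).$$
Sum over these $n(R+1)$ possibilities. For large $C$ we have $R+1\le e^{\varepsilon N}$ and $k+Rs\le\varepsilon^{-C}k$, and the proposition follows. $\square$

*Proof of Theorem 1.2:* We have seen that $\gamma_n$ decreases to a limit $\gamma\ge0$.

*The growth of $\tau$.* Since $S_{jk}\le(1-\pi_{k,k})^j$, we have $1\le\tau\le ke^{\gamma_kN}$. Let $q>1/b$, and write the bound of Proposition 4.6 as $\pi_{k,n}\le ne^{-xN}$. Then $S_n\ge1/2$ for $n\le e^{xN}/2$, so $\tau\ge e^{xN}/4$. As $k\delta_k\to0$ and $\varepsilon$ is arbitrary, $N^{-1}\log\tau\to\gamma$. For $q\le1/b$ the same conclusion will follow from $\gamma=0$.

*Bounds on $\gamma$.* Start from $B^k$ with $k\ge2n$. By Lemma 4.1 and Jensen's inequality,
$$\pi_{k,2n}=\mathrm{Ex}[h_n(A_n)]\ge\mathrm{Ex}\bigl[\Pr[Z_n=0]^{|A_n|}\bigr]\ge\Pr[Z_n=0]^{Nf^n(1)}.$$
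Letting $n\to\infty$ gives $\gamma\le\theta\log(1/\xi)$. In particular $\gamma=0$ for $q\le1/b$.

For $q>1/b$, use Lemmas 4.4 and 4.5 with $\varepsilon=1/4$ and the least admissible $r$. Here $\Psi(B^k)=c_k$ by (4.7). Letting $k\to\infty$, we obtain
$$q\theta^2m^{-r}/16\le\gamma\le\theta\log(1/\xi)=b\theta\log\frac1{1-\theta}.$$
As $q\downarrow1/b$, the equation $q\sum_{i<b}(1-\theta)^i=1$ gives $\theta=\Theta(m-1)$. Since $r=O(\log(1/\theta))$, we have $m^r\to1$. Thus $\gamma=\Theta((m-1)^2)$.

For $q$ near $1$, apply Lemma 4.4 with
$$r=0,\qquad t=\gamma_1\ge16,\qquad\rho_j=\frac6t\Bigl(\frac23\Bigr)^j,\qquad c_1=\frac{b(1-1/t)}{1+\rho_1}.$$
Then $c_j\ge(3/2)^j$, so (4.5) holds. Condition (4.6) holds for $j=1$ because $1-q+qe^{-t}\le e^{1-t}$. Also $\Psi(B^k)=c_k\ge(1-O(1/t))N$. Hence $\gamma_1-O(1)\le\gamma\le\gamma_1$.

*Strict monotonicity.* Suppose that an event is increasing in finitely many independent bits, each equal to $1$ with probability $p$. Its probability $P(p)$ satisfies $P(p^s)\le P(p)^s$ for $s\ge1$ [G, Theorem 2.38]. Apply this to the event $T\le n$, with $p=1-q$. It shows that $\gamma_n(q)/\log\frac1{1-q}$ is non-decreasing, and the same then holds for $\gamma$. So $\gamma$ is strictly increasing where it is positive.

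*Continuity.* Continuity at $1/b$ follows from the bounds above. It suffices to show that $\gamma_n\to\gamma$ uniformly on each compact interval $I\subset(1/b,1)$.

Let $K$ be large. Since $\sum_k\delta_k\le\gamma_1$, some $k$ with $K<k\le K^2$ has $k\delta_k=O(1/\log K)$. Put $\alpha=1/(C+1)$ and $\varepsilon=(\log K)^{-\alpha}$. Lemma 4.3 and Proposition 4.6, with $n=K^4$, give
$$\gamma_{K^2}-\gamma_{K^4}\le\gamma_k-\gamma_n\le C\varepsilon+\varepsilon^{-C}k\delta_k+b^{-k}\log n=O\bigl((\log K)^{-\alpha}\bigr).$$
Summing this bound over $K,K^2,K^4,\ldots$ yields $\gamma_{K^2}-\gamma=O((\log K)^{-\alpha})$, uniformly on $I$. $\square$

*Proof of Corollary 1.3:* For (a), fix $q_0>1/b$. If $q\ge q_0$, then $l/\tau\le l/\tau_k(q_0)\to0$. If $q<q_0$, then the first factor in Theorem 1.1 is at most $(1-\xi(q_0))^2$, which tends to $0$ as $q_0\downarrow1/b$. This proves the uniform formula. At $l=ck$ and $q=q_c$ we have $\Lambda\sim\lambda=1/q_c$.

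For (b), the first factor vanishes if $q\le1/b$, and tends to $(1-\xi)^2$ by (3.2) if $q>1/b$. The second factor tends to $1$ if $\gamma(q)>x$, and to $0$ if $\gamma(q)<x$. $\square$

## 5. Conclusion

For independently occupied links, the linking probability is now described asymptotically at every depth $l\ge k$ and every vacancy probability. For fixed $q>1/b$ it rises to $(1-\xi)^2$ when the expected number of idle paths becomes large. It stays there until the depth reaches $\exp((\gamma(q)+o(1))b^k)$, and then decays exponentially on the scale $\tau$.

We have not found a closed form for $\gamma$, and the convergence rate proved for $\gamma_n$ is probably far from the truth. The error in Theorem 1.1 is additive, so the theorem does not give the relative size of $Q$ when $Q\to0$. We have also not treated the coherent occupancy distribution mentioned in [P2], in which the busy links form paths from inputs to outputs. Our correlation inequalities rely on independence, so that model would need additional arguments.
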